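\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\id}{\mathbf 1}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Tunneling along arbitrary minimal geodesics]{Tunneling for difference operators:\\ Arbitrary minimal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
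We consider difference operators $H_\ep=T_\ep+V_\ep$ on $\ell^2((\ep\Z)^d)$ with a multi-well potential. Klein and Rosenberger expanded the tunneling interaction of two wells when the minimal geodesics between them form a nondegenerate manifold and avoid all other wells. We express the interaction, to all orders in $\ep$, as a Laplace integral. The minimal geodesics may form an arbitrary set, and they may pass through wells of higher energy. For the lowest eigenvalues no geometric hypothesis remains, and we obtain sharp lower bounds. If the symbol is analytic and the geodesics avoid the other wells, the prefactor has a complete expansion in rational powers of $\ep$ and powers of $\log\ep$. Examples show that the logarithms occur, and that such an expansion can fail for smooth symbols.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the prefactor of the discrete tunneling effect without assumptions on the shape of the tunneling paths. The operators are
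\begin{equation}\label{H}
H_\ep=T_\ep+V_\ep,\qquad (T_\ep u)(x)=\sum_{\eta\in\Z^d}a_\eta(x;\ep)\,u(x+\ep\eta),
\end{equation}
acting on $\ell^2((\ep\Z)^d)$, in the limit $\ep\to0$.

Their semiclassical theory was developed by Klein and Rosenberger \cite{KR1,KR2,KR3,KR4,KR5}. In \cite[Theorems 1.8 and 1.12]{KR6} these authors obtain complete expansions for the interaction of two wells under three geometric assumptions. First, the distances to the two wells are smooth on two Dirichlet domains which cover the minimal geodesics. Second, no further well lies on a minimal geodesic. Third, there is a single nondegenerate minimal geodesic, or a nondegenerate manifold of them, transversal to a hyperplane. The same nondegeneracy is assumed for operators on vector bundles in \cite{KR7}. We show that the smoothness holds automatically where it is needed, and we drop the other two assumptions.

For the Schr\"odinger operator, Helffer and Sj\"ostrand \cite{HS1} wrote the interaction as a flux integral and derived two-sided bounds like \eqref{twosided} below. In \cite{HS3} they treated non-resonant wells, near which they integrate time-dependent WKB solutions over time; see also \cite{BFRZ}. We use both ideas. From \cite{KR6}, where it is credited to Di Ges\`u, we take the use of Poisson summation. We are not aware of an earlier formula, on the lattice or in the continuum, which allows degenerate geodesics through several wells.

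We work under the two standing hypotheses of \cite{KR6}.

\begin{hyp}\label{hyp1}
\begin{enumerate}
\item The $a_\eta$ are real and smooth, and $a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$. There are smooth $a^{(l)}_\eta$ such that for all $c,l,N,\kappa$, uniformly in $x,\eta,\ep$,
\[
|\partial^\kappa a^{(l)}_\eta|\le Ce^{-c|\eta|},\qquad
\Bigl|\partial_x^\kappa\Bigl(a_\eta-\sum_{l<N}\ep^la_\eta^{(l)}\Bigr)\Bigr|\le C\ep^Ne^{-c|\eta|}.
\]
Moreover $\sum_\eta a^{(0)}_\eta=0$, $a^{(0)}_\eta\le0$ for $\eta\ne0$, and at each $x$ the $\eta$ with $a^{(0)}_\eta(x)<0$ span $\R^d$.
\item $V_\ep$ is real, smooth and polynomially bounded, and $V_\ep\ge c>0$ outside a fixed ball. Locally uniformly, $V_\ep\sim\sum_{l\in\N}\ep^lV_l$ with smooth $V_l$. The function $V_0\ge0$ vanishes only at finitely many nondegenerate minima $x^m$, the wells.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{hyp2}
At each well, $\sum_\eta a^{(0)}_\eta(x^m)\cos(\eta\cdot\xi)>0$ for $\xi\notin(2\pi\Z)^d$.
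\end{hyp}

We set
\[
p(x,\xi)=-\sum_\eta a^{(0)}_\eta(x)\cosh(\eta\cdot\xi)-V_0(x),\qquad
U(x,\xi)=V_1(x)+\sum_\eta a^{(1)}_\eta(x)\cosh(\eta\cdot\xi).
\]
The Hamiltonian $p$ is even and superlinear in $\xi$, and $p_{\xi\xi}>0$. Let $L\ge V_0$ be its Legendre transform, and $\A(\gamma)=\int L(\gamma,\dot\gamma)$ the action. Let $h(t,y,x)$ be the least action of a curve from $y$ to $x$ in time $t$. By the Maupertuis principle, $d(y,x)=\inf_th(t,y,x)$ is the Finsler distance of \cite{KR1}. We put $d^m=d(x^m,\cdot)$.

A \emph{symbol} is a function $b\sim\sum_{l\in\N/2}\ep^lb_l$ whose coefficients have bounded derivatives of all orders, the expansion being uniform with all derivatives. Each well $x^m$ carries quasimodes
\begin{equation}\label{quasi}
\hat v_\alpha=\ep^{\frac d4-N_\alpha}e^{-d^m/\ep}\,b^\alpha,
\end{equation}
where $b^\alpha$ is a symbol, and corresponding formal eigenvalues (Theorem \ref{KR}). We identify a formal eigenvalue with one of its Borel sums. The lowest one at $x^m$ is denoted by $\mu_m=\ep e_m+O(\ep^2)$, and its quasimode is the \emph{ground state} of the well.

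Fix a formal eigenvalue $\mu$, of any multiplicity. Let $\mathcal J$ label the quasimodes belonging to $\mu$, and call their wells \emph{resonant}. We assume that there are at least two resonant wells, and denote by $S_0$ the least distance between two of them.

To decouple the wells, choose $0\le W_m\in C_0^\infty(\R^d)$ with $W_m(x^m)>0$ and sufficiently small support. For a resonant well $x^j$, let $H_j$ be $H_\ep$ plus the $W_m$ of all other resonant wells. The spectral subspace of $H_j$ for the eigenvalues $\mu+O(\ep^\infty)$ has a real orthonormal basis $v_\alpha=\hat v_\alpha+O(\ep^\infty)$, indexed by the $\alpha\in\mathcal J$ at $x^j$. The \emph{interaction matrix} is
\[
w_{\alpha\beta}=\skp{v_\alpha}{(H_\ep-\mu)v_\beta},\qquad\alpha,\beta\in\mathcal J .
\]
Its role is described by the following variant of the reduction in \cite{KR4}.

\begin{prop}\label{matrix}
Up to $O(\ep^\infty e^{-S_0/\ep})$, the eigenvalues of $H_\ep$ of the form $\mu+O(\ep^\infty)$ are those of the matrix $\mu+(w_{\alpha\beta})$.
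\end{prop}

For two states the splitting is thus $((w_{\alpha\alpha}-w_{\beta\beta})^2+4w_{\alpha\beta}^2)^{1/2}$, up to the same error. For a symmetric double well it is $2|w_{\alpha\beta}|$.

From now on, $\alpha,\beta\in\mathcal J$ belong to different wells $x^j,x^k$, and
\[
S=d(x^j,x^k),\qquad \Phi=d^j+d^k-S\ge0,\qquad G=\{\Phi=0\}.
\]
The compact set $G$ is the union of the minimal geodesics from $x^j$ to $x^k$. In Hamiltonian time these are chains of orbits of a Lipschitz vector field $X$ (Lemma \ref{geo}). For a hypersurface $\Sigma=\{f=0\}$ with normal $\nu=\nabla f/|\nabla f|$ and surface measure $d\sigma$, we define the mean normal velocity
\[
\omega(y;\xi,\xi')=\nu(y)\cdot\int_0^1p_\xi\bigl(y,(1-s)\xi+s\xi'\bigr)\,ds .
\]
We begin with the case in which the geodesics avoid the other wells. It contains the setting of \cite{KR6}.

\begin{hyp}\label{hyp3}
$G$ contains no well other than $x^j$ and $x^k$.
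\end{hyp}

\begin{theo}\label{thm1}
Assume Hypotheses \ref{hyp1}, \ref{hyp2} and \ref{hyp3}. Then $d^j$ is smooth near $G\setminus\{x^k\}$, and the transport equations extend $b^\alpha$ to this region. The corresponding statements hold for $d^k$ and $b^\beta$. Let $f$ be smooth, with $f(x^j)<0<f(x^k)$ and $\nabla f\ne0$ on $G\cap\Sigma$, where $\Sigma=\{f=0\}$. For small $\delta>0$ there is a symbol $A$ such that
\begin{equation}\label{main1}
w_{\alpha\beta}=-\ep^{1-\frac d2-N_\alpha-N_\beta}e^{-S/\ep}\Bigl(\int_{\Sigma\cap\{\Phi<\delta\}}e^{-\Phi/\ep}A\,d\sigma+O(\ep^\infty)\Bigr),
\end{equation}
and $A_0=b^\alpha_0\,b^\beta_0\,\omega(\,\cdot\,;\nabla d^j,-\nabla d^k)$.
\end{theo}

If $\Phi|_\Sigma$ has a nondegenerate minimum, or a nondegenerate manifold of minima, Laplace's method turns \eqref{main1} into the two expansions of \cite{KR6}. For analytic symbols no such condition is needed.

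\begin{theo}\label{thmana}
In the setting of Theorem \ref{thm1}, let $p$ be real analytic near $G\times\R^d$. Then there are an integer $n_0\ge1$ and real numbers $I_{r,l}$ such that
\[
w_{\alpha\beta}\sim\ep^{1-\frac d2-N_\alpha-N_\beta}e^{-S/\ep}\sum_{r\in\N/n_0}\ \sum_{l=0}^{\max(d-2,0)}I_{r,l}\,\ep^r|\log\ep|^l .
\]
\end{theo}

Next we allow wells on the minimal geodesics. Put $\Delta_m=(\mu_m-\mu)/\ep$.

\begin{hyp}\label{hyp4}
For each well $x^m\in G$ with $m\ne j,k$, the formal series $\mu_m$ is larger than $\mu$. That is, $\Delta_m\ge\ep^C$ for some $C$ and small $\ep$.
\end{hyp}

\emph{This holds automatically if $\mu$ is the lowest formal eigenvalue of $H_\ep$ and $S=S_0$}, since such a well is then non-resonant. Entries with $S>S_0$ are absorbed by the error in Proposition \ref{matrix}.

Let $0=s_0<s_1<\dots<s_n=S$ be the values of $d^j$ at the wells in $G$. For $1\le i\le n$ choose a \emph{section} $\Sigma_i=\{f_i=0\}$, where $f_i$ is smooth and, on $G$,
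\begin{equation}\label{section}
f_i<0\ \text{ if }d^j\le s_{i-1},\qquad f_i>0\ \text{ if }d^j\ge s_i,\qquad X\cdot\nabla f_i>0\ \text{ if }f_i=0 .
\end{equation}
Sections always exist (Lemma \ref{geo}). For $\theta=(y_1,t_1,y_2,\dots,t_{n-1},y_n)$ with $y_i\in\Sigma_i$ and $t_i>0$, put
\[
\Psi(\theta)=d^j(y_1)+\sum_{i<n}h(t_i,y_i,y_{i+1})+d^k(y_n)-S\ge0 .
\]
Let $d\theta$ be the product of the measures $d\sigma(y_i)$ and $dt_i$. The incoming momenta are $\xi_1=\nabla d^j(y_1)$ and $\xi_{i+1}=\nabla_xh(t_i,y_i,y_{i+1})$. The Van Vleck amplitude is
\begin{equation}\label{VV}
D_\ep(t,y,x)=(2\pi)^{-\frac d2}|\det\partial_y\partial_xh|^{\frac12}\exp\int_0^t\Bigl(\frac\mu\ep-U_\ep(\gamma(r),\xi(r))\Bigr)dr .
\end{equation}
Here $(\gamma,\xi)$ is the minimizing Hamiltonian trajectory, and $U_\ep=U+\sum_m(\mu_m/\ep-e_m)\chi_m(x)$, with disjointly supported cutoffs $\chi_m$ equal to $1$ near $x^m$.

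\begin{theo}\label{thm2}
Assume Hypotheses \ref{hyp1}, \ref{hyp2} and \ref{hyp4}, and fix sections. Let $\delta>0$ and the supports of the $W_m$ be small enough. On $\{\Psi<\delta\}$ the minimizers are unique and $\Psi$ has bounded derivatives of all orders. There is a symbol $A$ on this set such that
\begin{equation}\label{main2}
w_{\alpha\beta}=-\ep^{1-\frac{nd}2-N_\alpha-N_\beta}e^{-S/\ep}\Bigl(\int_{\{\Psi<\delta\}}e^{-\Psi/\ep}A\prod_{i<n}D_\ep(t_i,y_i,y_{i+1})\,d\theta+O(\ep^\infty)\Bigr),
\end{equation}
and
\[
A_0=b_0^\alpha(y_1)\,b_0^\beta(y_n)\,\omega(y_n;\xi_n,-\nabla d^k(y_n))\prod_{i<n}\omega(y_i;\xi_i,\xi_i).
\]
\end{theo}

For ground states the integral dominates the remainder. Let $\lambda_m>0$ be the smallest eigenvalue of $\Lambda_m=p_{\xi\xi}(x^m,0)\,\nabla^2d^m(x^m)$.

\begin{cor}\label{ground}
In Theorem \ref{thm2}, let $\hat v_\alpha,\hat v_\beta$ be the positive ground states of their wells.
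\begin{enumerate}
\item We have $w_{\alpha\beta}<0$, and \eqref{main2} holds with relative error $O(\ep^\infty)$. Replacing $A$ by $A_0$ causes a relative error $O(\ep)$.
\item If a minimal geodesic passes through exactly the intermediate wells $x^m$, $m\in\mathcal M$, then
\begin{equation}\label{lower}
|w_{\alpha\beta}|\ge c\,\ep^{\frac12}e^{-S/\ep}\prod_{m\in\mathcal M}\Delta_m^{-1}\,\ep^{\frac{\Delta_m}{\lambda_m}-\frac12}.
\end{equation}
For $d=1$ the reverse inequality holds with another constant.
\item Under Hypothesis \ref{hyp3},
\begin{equation}\label{twosided}
c\,\ep^{\frac12}\le e^{S/\ep}|w_{\alpha\beta}|\le C\ep^{1-\frac d2}.
\end{equation}
In particular, the expansion in Theorem \ref{thmana} does not vanish.
\end{enumerate}
\end{cor}

The last theorem shows that these results cannot be simplified.

\begin{theo}\label{thmex}
Let $d\ge2$ and $(T_\ep u)(x)=\sum_{|\eta|=1}(u(x)-u(x+\ep\eta))$. For each of the following functions $Z$ there is a symmetric double well $V_\ep=V_0$, with a unique minimal geodesic, for which the gap between the two lowest eigenvalues is comparable to $\ep^{1-\frac d2}Z(\ep)e^{-S/\ep}$:
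\[
\text{\rm(a)}\ \ \ep^{\frac{d-1}{2q}}\quad(q=1,2,\dots),\qquad
\text{\rm(b)}\ \ \ep^{\frac12}|\log\ep|^{d-2},\qquad
\text{\rm(c)}\ \ \bigl(\log|\log\ep|\bigr)^{-\frac{d-1}2}.
\]
In {\rm(a)} and {\rm(b)}, $V_0$ is analytic near $G$. In {\rm(c)} it is smooth.
\end{theo}

So both exponents in \eqref{twosided} are optimal, and the highest power of the logarithm in Theorem \ref{thmana} occurs. By (c), that theorem is false for smooth symbols.

\begin{rem}
We do not treat an excited level $\mu$ when a minimal geodesic passes through a well with $\mu_m\le\mu$. The time integrals in \eqref{main2} then diverge. For excited states the integrals \eqref{main1} and \eqref{main2} may cancel, and we claim no lower bound. For $n\ge2$ we do not expand the integral \eqref{main2} in powers of $\ep$.
\end{rem}

One obstacle in the proofs is that $d^j$ is only Lipschitz. Different jumps then see different gradients, and $d^j$ cannot serve directly as an Agmon weight; compare \cite{KR1,Ka}. We use the $C^{1,1}$ subsolutions of Bernard \cite{Be} instead. A second obstacle is that a degenerate family of geodesics need not carry a single WKB solution past a well. We therefore restart the construction from point sources at each section.

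Section \ref{sec2} contains the Agmon estimates and a flux formula. Theorems \ref{thm1} and \ref{thmana} are proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}. Section \ref{sec5} treats ground states and the examples. Appendix \ref{appA} studies the action near $G$, and Appendix \ref{appB} states the results that we quote.

\section{Preliminary results on the interaction matrix}\label{sec2}

We write $H=H_\ep$, $S_{lm}=d(x^l,x^m)$ and $S^*=1+\max S_{lm}$. All functions are real, and $\|\cdot\|$ is the $\ell^2$-norm.

Hypothesis \ref{hyp1} gives $L(x,v)\ge c|v|$ for large $|x|$. So the sets $\{d^m\le S^*+3\}$ lie in a fixed ball. Outside this ball we may interpolate $p$ with $|\xi|^2-1$ and pass to a large torus. This does not affect the curves that we consider, and it makes the theory of Tonelli Hamiltonians available \cite{Fa}.

A function $\phi\in C^{1,1}(\R^d)$ is an \emph{admissible weight} if it is constant outside a compact set and $p(x,\nabla\phi)\le0$. Such a function is $1$-Lipschitz for $d$, and $\nabla\phi$ vanishes at the wells. If $\vartheta$ is smooth and $|\vartheta'|\le1$, then $\vartheta\circ\phi$ is admissible too.

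\begin{Lem}\label{weights}
For each well $x^m$ and each $0<\delta<1$ there is an admissible $\psi_m$ with
\[
\min(d^m,S^*)-\delta\le\psi_m\le d^m,\qquad \psi_m\ge S_{ml}-d^l\quad\text{for all }l .
\]
In particular $\psi_m(x^l)=S_{ml}$.
\end{Lem}

\begin{proof}
We work on the torus and use Theorem \ref{Bernard}. Resting at $x^l$ costs no action, so $h(t,x^l,\cdot)$ decreases uniformly to $d^l$ as $t\to\infty$. Hence $\mathcal T_td^l=d^l$, and $d^l$ is a semiconcave subsolution. For small $s$, the function $\psi=-\mathcal T_s(-d^m)$ is therefore a $C^{1,1}$ subsolution. The triangle inequality and $h(s,x,x)\le sV_0(x)$ give $d^m-Cs\le\psi\le d^m$. From $-d^m\le d^l-S_{ml}$ and the monotonicity of $\mathcal T_s$ we get $\psi\ge S_{ml}-d^l$. Now put $\psi_m=\vartheta\circ\psi$, where $0\le\vartheta'\le1$, $\vartheta(r)=r$ for $r\le S^*$, and $\vartheta$ is constant for $r\ge S^*+1$.
\end{proof}

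Let $B_m=\{|x-x^m|^2\le\ep|\log\ep|\}$.

\begin{Lem}\label{apriori}
Let $\phi$ be admissible, let $W$ be a sum of some of the $W_m$, and let $z=O(\ep)$ be real. Then there is $C$ such that, for small $\ep$ and all $u$ in the domain of $H$,
\[
\|e^{\phi/\ep}u\|\le\ep^{-C}\Bigl(\|e^{\phi/\ep}(H+W-z)u\|+\sum_{m:\,W(x^m)=0}e^{\phi(x^m)/\ep}\|\id_{B_m}u\|\Bigr).
\]
\end{Lem}

\begin{proof}
Let $\mathcal Z$ be the set of values of $\phi$ at the wells, and let $M\ge1$. Put $\tilde\phi=\vartheta_\ep\circ\phi$, where
\[
\vartheta_\ep(0)=0,\qquad\vartheta_\ep'(s)=1-\frac{M\ep}{M\ep+\dist(s,\mathcal Z)} .
\]
Then $\tilde\phi-\phi=O(\ep|\log\ep|)$, and $\phi-\phi(x^m)=O(\ep|\log\ep|)$ on $B_m$. Errors of this size in the weight cost only a power of $\ep$. The numbered constants below do not depend on $M$.

Write $\delta_\eta\phi(x)=(\phi(x+\ep\eta)-\phi(x))/\ep$. The symmetry of $T_\ep$ and $2|v(x)v(y)|\le v(x)^2+v(y)^2$ give
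\[
\skp{e^{\tilde\phi/\ep}T_\ep e^{-\tilde\phi/\ep}v}{v}\ge-\sum_x\bigl(Y(x)+C_1\ep\bigr)v(x)^2,\qquad
Y=\sum_{\eta\ne0}|a^{(0)}_\eta|\bigl(\cosh\delta_\eta\tilde\phi-1\bigr).
\]
The terms with $|\eta|>\ep^{-1/2}$ contribute $O(\ep^\infty)$ to $Y$. Let $\varrho(x)$ be the minimum of $1$ and the Euclidean distance from $x$ to the wells. For $|\eta|\le\ep^{-1/2}$ we have $\dist(\phi,\mathcal Z)\le C_2(\varrho(x)^2+\ep)$ on the segment from $x$ to $x+\ep\eta$. Hence
\[
|\delta_\eta\tilde\phi|\le(1-\kappa)|\delta_\eta\phi|,\qquad\kappa=\frac{M\ep}{M\ep+C_2(\varrho^2+\ep)} .
\]
Since $\phi\in C^{1,1}$, we have $\delta_\eta\phi=\eta\cdot\nabla\phi+O(\ep|\eta|^2)$. The convexity of $\cosh$ and $p(x,\nabla\phi)\le0$ now give $Y\le(1-\kappa)V_0+C_3\ep$.

Outside a fixed compact set, $Y=O(\ep^\infty)$ and $V_\ep\ge c$. Inside it, $V_\ep-Y\ge\kappa V_0-C_4\ep$, and $\kappa V_0\ge c_1M\ep$ wherever $\varrho^2\ge M\ep$. Taking $M$ large we obtain
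\[
\skp{e^{\tilde\phi/\ep}(H+W-z)e^{-\tilde\phi/\ep}v}{v}\ge\ep\|v\|^2-C\ep\sum_{m:\,W(x^m)=0}\|\id_{B_m}v\|^2 .
\]
Apply this to $v=e^{\tilde\phi/\ep}u$.
\end{proof}

\begin{prop}\label{decay}
Let $\beta\in\mathcal J$ belong to the well $x^k$.
\begin{enumerate}
\item If $\phi$ is admissible and $\phi(x^k)=0$, then $\|e^{\phi/\ep}v_\beta\|\le\ep^{-C}$.
\item $v_\beta-\hat v_\beta=O(\ep^\infty e^{-d^k/\ep})$ on a neighborhood of $x^k$ which is independent of the $W_m$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) it suffices to treat a normalized eigenfunction $v$ of $H_k$ with eigenvalue $z=\mu+O(\ep^\infty)$. Put $Z_m=\|\id_{B_m}v\|\le1$. In this proof $m$ and $l$ run over $k$ and the non-resonant wells.

Let $m\ne k$, and let $H^{(m)}$ be $H$ with all wells except $x^m$ filled. By Theorem \ref{KR}, $\|(H^{(m)}-z)^{-1}\|\le\ep^{-C}$. Lemma \ref{apriori} then gives $\|e^{\psi_m/\ep}(H^{(m)}-z)^{-1}\id_{B_m}\|\le\ep^{-C}$. Taking adjoints,
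\[
Z_m\le\ep^{-C}\|e^{-\psi_m/\ep}(H^{(m)}-z)v\|=\ep^{-C}\|e^{-\psi_m/\ep}(H^{(m)}-H_k)v\| .
\]
The function $H^{(m)}-H_k$ is supported near the other wells. We may choose $\psi_m$ so that $\psi_m\ge c_0>0$ there. Choose $\vartheta$ with $0\le\vartheta'\le1$, $\vartheta(0)>0$, and $\vartheta(s)=s$ for $s\ge c_0$. Lemma \ref{apriori} for $H_k$ and the weight $-\vartheta\circ\psi_m$ yields
\[
Z_m\le\ep^{-C}\Bigl(e^{-\vartheta(0)/\ep}Z_m+\sum_{l\ne m}e^{-S_{ml}/\ep}Z_l\Bigr).
\]
We absorb the first term and iterate a fixed number of times, stopping whenever $l=k$. Chains which reach $k$ have length at least $S_{mk}$, and so do all sufficiently long chains. Thus $Z_m\le\ep^{-C}e^{-S_{mk}/\ep}$. Since $\phi(x^m)\le S_{mk}$, one more application of Lemma \ref{apriori} proves (1).

For (2), let $\rho_0$ be so small that $d^k$ is smooth and $\hat v_\beta$ solves the transport equations on $\{d^k<3\rho_0\}$. Take $\phi=\vartheta\circ d^k$, where $0\le\vartheta'\le1$, $\vartheta(s)=s$ for $s\le\rho_0$, and $\vartheta$ is constant for $s\ge2\rho_0$. By (1), $\|e^{\phi/\ep}(H_k-\mu)(v_\beta-\hat v_\beta)\|=O(\ep^\infty)$. Apply Lemma \ref{apriori} to $v_\beta-\hat v_\beta$. The term at $x^k$ is $O(\ep^\infty)$, and those at the other wells are exponentially small.
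\end{proof}

Using the weight $\psi_k$ for $v_\beta$, we get for every $\delta>0$
\begin{equation}\label{pointwise}
|v_\beta|\le\ep^{-C}\min\bigl(e^{-(S-d^j)/\ep},\,e^{-(\min(d^k,S^*)-\delta)/\ep}\bigr),\qquad C=C(\delta).
\end{equation}
Using also the weight $S-\psi_k$ for $v_\alpha$, we get
\begin{equation}\label{overlap}
|\skp{v_\alpha}{v_\beta}|+|w_{\alpha\beta}|\le\ep^{-C}e^{-S/\ep}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{matrix}]
Let $\Pi$ be the spectral projection of $H$ for the eigenvalues in question. By Theorem \ref{KR} it has rank $|\mathcal J|$, and the spectral gap is at least $\ep^C$. As the supports of the $W_m$ are small, \eqref{pointwise} gives $\|(H-H_k)v_\beta\|=O(e^{-3S_0/4\ep})$. Expanding $v_\beta$ in eigenfunctions of $H_k$, we see that $(1-\Pi)v_\beta$ and $(H-\mu)(1-\Pi)v_\beta$ are $O(\ep^{-C}e^{-3S_0/4\ep})$. Hence
\[
\skp{\Pi v_\alpha}{(H-\mu)\Pi v_\beta}=w_{\alpha\beta}+O(\ep^{-C}e^{-3S_0/2\ep})\qquad\text{for all }\alpha,\beta\in\mathcal J.
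\]
By \eqref{overlap}, the Gram matrix of the $\Pi v_\alpha$ is $1+O(\ep^{-C}e^{-S_0/\ep})$. All $w_{\alpha\beta}$ are $O(\ep^\infty)$. So orthonormalization changes the matrix by $O(\ep^\infty e^{-S_0/\ep})$.
\end{proof}

From now on $H$ also acts on functions on $\R^d$. For fixed $r_0>0$, the jumps with $|\ep\eta|>r_0$ form an operator of norm $O(e^{-M/\ep})$ for every $M$. We discard them in all computations with WKB functions, choosing $r_0$ after all cutoffs.

Put $\mathcal P=\ep\partial_t+H-\mu$. Let $\varphi(t,x)$ solve $\partial_t\varphi+p(x,\nabla\varphi)=0$, and put $X_\varphi=p_\xi(x,\nabla\varphi)$. Taylor's formula and the symmetry of $T_\ep$ give
\begin{equation}\label{transport}
e^{\varphi/\ep}\mathcal P(e^{-\varphi/\ep}b)\sim\ep\Bigl(\partial_t+X_\varphi\cdot\nabla+\tfrac12\dv X_\varphi+U(x,\nabla\varphi)-\frac\mu\ep\Bigr)b+\sum_{l\ge2}\ep^lP_lb .
\end{equation}
The $P_l$ are differential operators in $x$. Their coefficients are smooth functions of $x$ and of the $x$-derivatives of $\nabla\varphi$. We call $e^{-\varphi/\ep}b$ a \emph{formal solution} if the right side vanishes to all orders, that is, if $b$ solves the transport equations.

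A function $r$ supported in $\{d^k\le S^*\}$ is \emph{negligible} if, for some $c>0$,
\[
r=O(\ep^\infty e^{-d^j/\ep})+O(e^{-(S+c-d^k)/\ep}).
\]
By \eqref{pointwise}, then $\skp r{v_\beta}\equiv0$, where $\equiv$ means equality modulo $O(\ep^\infty e^{-S/\ep})$. Near $G$, negligible functions are preserved by $H$ and by cutoffs, because $d^j$ and $d^k$ are Lipschitz.

A \emph{superposition} is a function $u=\int e^{-\varphi_\theta/\ep}b_\theta\,m_\ep(d\theta)$ with the following properties. The measure $m_\ep$ has mass $O(\ep^{-C})$, and $\varphi_\theta\ge d^j$. The derivatives of $b_\theta$ are uniformly bounded, and so are those of $\varphi_\theta$ on a uniform neighborhood of $\supp b_\theta$.

Finally we define the current
\[
J(u,v)(x)=\ep\sum_\eta\eta\int_0^1a_\eta(x-s\ep\eta;\ep)\,v(x-s\ep\eta)\,u(x+(1-s)\ep\eta)\,ds .
\]
The symmetry of the coefficients gives the exact identity $\dv J(u,v)=vHu-uHv$. For symbols $b,b'$, Taylor's formula gives
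\begin{equation}\label{current}
\nu\cdot J(e^{-\varphi/\ep}b,e^{-d^k/\ep}b')=\ep\,e^{-(\varphi+d^k)/\ep}A,\qquad A_0=b_0\,b'_0\,\omega(\,\cdot\,;\nabla\varphi,-\nabla d^k),
\end{equation}
where $A$ is a symbol.

\begin{prop}\label{flux}
Suppose that $x^j,x^k$ are the only resonant wells in $G$. Let $f$ and $\Sigma$ be as in Theorem \ref{thm1}, and let $\hat v_\beta$ be extended as a formal solution to a neighborhood of $G\cap\{f\ge0\}$. Let $g$ be a cutoff with small support which equals $1$ near $x^k$. Let $u$ be a superposition, defined near $\supp(1-g)$ and supported close to $G$. If $(1-g)(H-\mu)u$ and $W_j(u-\hat v_\alpha)$ are negligible, then
\[
w_{\alpha\beta}\equiv-\ep^{-d}\int_\Sigma\nu\cdot J(u,\hat v_\beta)\,d\sigma .
\]
\end{prop}

\begin{proof}
Put $\tilde u=(1-g)u$. The function $(H_k-\mu)v_\beta$ is a combination of the $v_{\beta'}$ at $x^k$, with coefficients $O(\ep^\infty)$. By \eqref{overlap} and \eqref{pointwise}, its scalar products with $v_\alpha$ and $\tilde u$ are $\equiv0$. For $x^m\notin G$, \eqref{pointwise} and its analogue for $v_\alpha$ give $\skp{v_\alpha}{W_mv_\beta}\equiv0$. Using Proposition \ref{decay}(2) at both wells, we find
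\[
w_{\alpha\beta}\equiv-\skp{v_\alpha}{W_jv_\beta}\equiv-\skp{\tilde u}{W_jv_\beta}\equiv\skp{(H-\mu)\tilde u}{v_\beta}\equiv-\skp{[H,g]u}{\hat v_\beta}.
\]

We now replace the last sum by an integral. The function $F=e^{S/\ep}\hat v_\beta[H,g]u$ is an integral of terms $e^{-\phi/\ep}b$, where $\phi=\varphi_\theta+d^k-S\ge0$. A nonnegative function with bounded second derivatives satisfies
\begin{equation}\label{glaeser}
|\nabla\phi|^2\le C\phi
\end{equation}
at a fixed distance from the boundary of its domain. By the chain rule, $\partial^\kappa e^{-\phi/\ep}=O(\ep^{-|\kappa|/2})$. Hence $\partial^\kappa F=O(\ep^{-C-|\kappa|/2})$, with $C$ independent of $\kappa$. The Fourier transform of $F$ at $2\pi\eta/\ep$, $\eta\ne0$, is thus $O(\ep^{N/2-C}|\eta|^{-N})$ for all $N$. Poisson summation gives $\sum_{(\ep\Z)^d}F=\ep^{-d}\int F+O(\ep^\infty)$. Therefore
\[
w_{\alpha\beta}\equiv-\ep^{-d}\int\hat v_\beta[H,g]u\,dx\equiv\ep^{-d}\int_{\{f>0\}}\bigl(\hat v_\beta(H-\mu)\tilde u-\tilde u(H-\mu)\hat v_\beta\bigr)\,dx .
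\]
The last integrand is $\dv J(\tilde u,\hat v_\beta)$, and the divergence theorem finishes the proof.
\end{proof}

\begin{rem}
The Dirichlet interaction term of \cite{KR6} is given by the same flux. In that setting, let $g=g(x_d)$ rise from $0$ to $1$ in a thin slab around the separating hyperplane. The residual of each Dirichlet eigenfunction lies away from its half of $G$, so the term is $\equiv-\skp{[H,g]v_j}{v_k}$. By \cite[Theorem 1.8]{KR5} the eigenfunctions may be replaced by the quasimodes. The second half of the proof above then applies.
\end{rem}

\section{Proof of Theorems \ref{thm1} and \ref{thmana}}\label{sec3}

We first extend the quasimodes, without using Hypothesis \ref{hyp3}. Let $s<s_1$. By Proposition \ref{action}(3), $d^j$ is smooth on $\{d^j<s,\ \Phi<\delta\}$ for small $\delta$. Along the backward flow of $X_{d^j}$, the function $\Phi$ does not increase, and $d^j$ decreases at a rate at least $V_0$. So the flow stays in this set and reaches any given neighborhood of $x^j$ in bounded time. The transport equations \eqref{transport} therefore extend $\hat v_\alpha$ to this set as a formal solution. In the same way $\hat v_\beta$ extends to a neighborhood of $G\cap\{d^j>s_{n-1}\}$.

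Given $\delta$, we fix a smooth $\tilde d^k$ with $|\tilde d^k-d^k|<\delta/8$. We also fix a smooth $\zeta$ which equals $1$ on $(-\infty,\delta/2]$ and $0$ on $[3\delta/4,\infty)$. Put
\begin{equation}\label{u0}
u_0=\zeta(d^j+\tilde d^k-S)\,\hat v_\alpha .
\end{equation}
Where the cutoff is not locally $1$, we have $d^j\ge S-d^k+3\delta/8$. Hence $(H-\mu)u_0$ and $W_j(u_0-\hat v_\alpha)$ are negligible.

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $s_1=S$, so we can take $s$ as close to $S$ as we like. Apply Proposition \ref{flux} to $u_0$ and insert \eqref{current}. Removing $\zeta$ changes the integral by an exponentially small amount. This gives \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmana}]
Take an affine $f$. The local unstable manifold of the hyperbolic point $(x^j,0)$ is analytic, and so is the Hamiltonian flow over a neighborhood of $G$. Near $G\cap\Sigma$, the graph of the smooth map $\nabla d^j$ is a piece of the flow-out of this manifold. So $d^j$ is analytic there, and likewise $d^k$. Insert a smooth cutoff in \eqref{main1}, and apply Theorem \ref{Laplace} in dimension $d-1$ to each coefficient of $A$. For $d=1$ there is no integral.
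\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

The case $n=1$ is Theorem \ref{thm1}, so let $n\ge2$. By compactness there is $\rho>0$ such that, on $G$,
\[
f_i<-4\rho\ \text{ if }d^j\le s_{i-1},\qquad f_i>4\rho\ \text{ if }d^j\ge s_i,\qquad X\cdot\nabla f_i>0\ \text{ if }|f_i|\le4\rho .
\]
We consider minimizers of small excess, in the sense of Appendix \ref{appA}. By Lemma \ref{geo}(2), $f_i$ increases along them at a rate at least $c>0$ while $|f_i|\le4\rho$.

Choose $g$ as in Proposition \ref{flux}, and $\rho'>0$ with $g=1$ on $\{d^k\le2\rho'\}$. Put
\[
\Omega_0=\{f_1<3\rho\},\qquad\Omega_i=\{f_i>\rho,\ f_{i+1}<3\rho\},\qquad\Omega_{n-1}=\{f_{n-1}>\rho,\ d^k>\rho'\},
\]
where $1\le i\le n-2$. For $1\le i\le n-1$, a minimizer of small excess from $\Sigma_i$ to $\Omega_i$ has bounded action and joins points at distance at least $c$. So its duration is bounded below. Its data lie in a set $\U$ as in Proposition \ref{action}, whose interval contains only the level $s_i$. In particular the minimizers are unique and $\Psi$ has bounded derivatives. We enlarge $\U$ slightly when needed.

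\medskip
\noindent\emph{Step 1: a formal heat kernel for all times.}

\begin{Lem}\label{kernel}
For small $\delta$ there is a symbol $b^K\sim1+\sum_{l\ge1}\ep^lb^K_l$ on $\U$ such that $K=e^{-h/\ep}D_\ep b^K$ is a formal solution in $(t,x)$. For large $t$, let $x^m$ be the well at which the minimizer lingers. Then $e^{t\Delta_m}D_\ep$ is a symbol whose leading term is bounded below by a positive constant.
\end{Lem}

\begin{proof}
The function $|\det\partial_y\partial_xh|$ is the inverse Jacobian of the map from the initial momentum to the end point. So it is positive and solves the continuity equation for $X_h$. Thus $D_\ep$ solves the first transport equation, with $U_\ep=U+O(\ep)$ in place of $U$. We obtain the $b_l^K$ by integrating the higher transport equations along the minimizers, starting from the value $0$ at $t=\tau$. By Proposition \ref{action}, integration over a bounded time preserves bounds on all derivatives. It remains to prove uniformity as $t\to\infty$.

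By Lemma \ref{geo}(3), the minimizer stays in a small neighborhood of one well $x^m$ during $[t_0,t-t_0]$. The last stretch has bounded duration. So it is enough to treat data for which it stays there during $[t_0,t]$. It also suffices to bound derivatives in $(y,x)$, since the equations then bound those in $t$.

Let $\mathcal O$ be the class of functions each of whose derivatives decays exponentially in $t$. Let $\mathcal B$ be the class of functions $F$ with bounded derivatives and $\nabla_xF\in\mathcal O$.

The graph of $\nabla d^m$ is invariant. Hence $\varpi=\xi(r)-\nabla d^m(\gamma(r))$ satisfies $\dot\varpi=-(\Lambda_m^T+o(1))\varpi$, where $o(1)$ is small with the neighborhood and with $\delta$. It follows that $\nabla_xh-\nabla d^m=O(e^{-ct})$. This holds on a uniform neighborhood of the data considered, and all derivatives are bounded. The interpolation inequality $\|\partial^\kappa F\|_\infty^2\le C\|F\|_\infty\|F\|_{C^{2|\kappa|}}$ gives
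\begin{equation}\label{conv}
\nabla_xh-\nabla d^m\in\mathcal O .
\end{equation}
Consequently $\partial_xX_h=\Lambda_m+o(1)+O(e^{-ct})$, and the backward flow contracts: $\partial_x\gamma(r)=O(e^{-c(t-r)})$. By interpolation, the derivatives of $\partial_x\gamma(r)$ obey bounds of the same form. Therefore, if $F\in\mathcal O$ and $F_0$ has bounded derivatives, then
\begin{equation}\label{classB}
F_0(y,\gamma(t_0))+\int_{t_0}^tF(r,y,\gamma(r))\,dr\in\mathcal B .
\end{equation}

Let $b^m$ be the amplitude of the ground state at $x^m$. Write $D_\ep b^K=e^{-t\Delta_m}b^m(x)\sum_l\ep^lq_l$. The factor $e^{-t\Delta_m}$ replaces $\mu$ by $\mu_m$ in $\mathcal P$, and the transport equations become
\[
(\partial_t+X_h\cdot\nabla+Q_0)\,q_l=-\sum_{i=1}^lQ_i\,q_{l-i}.
\]
Here $Q_0$ is a function, and the other $Q_i$ are differential operators in $x$ whose coefficients have bounded derivatives. If $h$ is replaced by $d^m$, then $q=1$ is a solution. So \eqref{conv} gives $Q_i1\in\mathcal O$ for all $i\ge0$, and hence $Q_i\mathcal B\subset\mathcal O$. By \eqref{classB} we get $\log q_0\in\mathcal B$, and then inductively $q_l/q_0\in\mathcal B$.

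Thus $e^{t\Delta_m}D_\ep b^K$ is a symbol with leading term bounded below. By \eqref{VV}, $e^{t\Delta_m}D_\ep$ is this leading term times $\exp\int_0^t(\mu_m/\ep-e_m-U_\ep+U)\,dr$. The integrand is $O(\ep)$ and vanishes on $[t_0,t-t_0]$. Both assertions follow.
\end{proof}

Hypothesis \ref{hyp4} now implies that $D_\ep\to0$ as $t\to\infty$, and that
\begin{equation}\label{mass}
\int D_\ep\,dt=O(\ep^{-C}).
\end{equation}

\medskip
\noindent\emph{Step 2: restarting at a section.}
Fix $1\le i\le n-1$. The incoming wave is $F(s,x)=e^{-\varphi/\ep}\mathcal Db$, where
\[
(\varphi,\mathcal D,b)=
\begin{cases}
(d^j(x),\ 1,\ b^\alpha(x)),&i=1,\\
(d^j(z)+h(s,z,x),\ D_\ep(s,z,x),\ b^K(s,z,x)),&i\ge2 .
\end{cases}
\]
Here $z\in\Sigma_{i-1}$ is a parameter, and all estimates are uniform in $z$ and $s$. We call $\varphi(s,x)+d^k(x)-S$ the excess of $(s,x)$.

\begin{Lem}\label{huygens}
There are $\delta_1>0$ and a symbol $c^i(s,y)$, defined for $y\in\Sigma_i$ and excess less than $\delta_1$, with $c^i_0=\omega(y;\nabla\varphi,\nabla\varphi)\,b_0$ and the following property. Let $\rho<f_i(x)<3\rho$, and let $(s,x)$ have excess less than $\delta_1$. Then
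\[
\Xi(t,y)=\varphi(s-t,y)+h(t,y,x),\qquad y\in\Sigma_i,
\]
attains its minimum $\varphi(s,x)$ at a single point $(t^*,y^*)$. On the set $\{\Xi+d^k(x)<S+\delta_1\}$,
\begin{equation}\label{quad}
\Xi\ge\varphi(s,x)+c\bigl(|t-t^*|^2+|y-y^*|^2\bigr).
\end{equation}
The Laplace expansion at $(t^*,y^*)$ of
\begin{equation}\label{huy}
\ep^{-\frac d2}\iint\bigl(e^{-\varphi/\ep}\mathcal Dc^i\bigr)(s-t,y)\,K(t,y,x)\,d\sigma(y)\,dt
\end{equation}
is $F(s,x)$, up to $O(\ep^\infty e^{-\varphi/\ep}\mathcal D)$. For $i=1$, $c^i$ does not depend on $s$.
\end{Lem}

\begin{proof}
Let $\gamma$ be the characteristic of $\varphi$ which arrives at $x$ at time $s$. It crosses $\Sigma_i$ once, at a point $y^*$ and a time $s-t^*$. On the set considered, $t$ is bounded, because $f_i$ increases at a positive rate. Parts (2) and (3) of Proposition \ref{action} give $\Xi-\varphi(s,x)\ge c|y-\gamma(s-t)|^2$. Also $|y-\gamma(s-t)|\ge c|f_i(\gamma(s-t))|\ge c|t-t^*|$. This proves \eqref{quad}.

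For any symbol $c^i$, the expansion of \eqref{huy} therefore has the form $e^{-\varphi/\ep}\mathcal D\,\mathcal Hc^i$. By Lemma \ref{kernel}, $\mathcal Hc^i$ is a symbol. It depends only on the jets of $c^i$ at $(s-t^*,y^*)$. The expansion is a formal solution in $(s,x)$: in the variables $s'=s-t$ and $y$, the integrand depends on $(s,x)$ only through $K(s-s',y,x)$.

We compute the leading term. Extended to $y\in\R^d$, the function $\Xi$ is minimal along the curve $(t,\gamma(s-t))$. Its Hessian form at $(t^*,y^*)$ is thus $P[\delta y+\dot\gamma\,\delta t]$, where $P=\nabla_y^2\Xi$. The Hessian determinant on $\R\times\Sigma_i$ is therefore $(\nu\cdot\dot\gamma)^2\det P$. Differentiating $\nabla_y\Xi=0$ with respect to $x$ gives
\[
\det P=|\det\partial_y\partial_xh|\cdot\mathrm{Jac},
\]
where $\mathrm{Jac}$ is the Jacobian of the flow of $X_\varphi$ from time $s-t^*$ to time $s$. By \eqref{VV}, the leading amplitude of \eqref{huy} is
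\[
\frac{(\mathcal Dc^i_0)(s-t^*,y^*)}{\nu\cdot\dot\gamma}\ \mathrm{Jac}^{-\frac12}\exp\int_{s-t^*}^s\Bigl(\frac\mu\ep-U_\ep\Bigr)dr .
\]
By \eqref{transport}, the last two factors are the ones that transport the leading amplitude of $F$. So $c_0^i=(\nu\cdot\dot\gamma)b_0$ gives $(\mathcal Hc^i)_0=b_0$.

Now suppose that $\mathcal Hc^i-b=\ep^lr+O(\ep^{l+1/2})$. Then $r$ solves the homogeneous first transport equation. Adding $\ep^lc^i_l$ to $c^i$ changes $r$ by $c^i_l(s-t^*,y^*)\,r'$. Here $r'$ solves the same equation and is bounded above and below. So $r/r'$ is constant on characteristics, and we can cancel $r$ by the choice of $c^i_l$.

This defines $c^i_l$ on a set independent of $l$. Indeed, for small $\delta_1$, the characteristic through a point of $\Sigma_i$ with excess less than $\delta_1$ stays close to an orbit in $G$ for a bounded time. So it crosses the slab $\{0\le f_i\le3\rho\}$ with small excess, inside the domain of $F$, and we evaluate $r/r'$ where $f_i=2\rho$. Borel summation completes the proof.
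\end{proof}

\medskip
\noindent\emph{Step 3: the global approximate solution.}
Let $\delta<\delta_1$, and let $u_0$ be given by \eqref{u0}. For $1\le i\le n-1$ and $\theta=(y_1,t_1,\dots,y_i,t_i)$, put
\[
\varphi_\theta(x)=d^j(y_1)+\sum_{l<i}h(t_l,y_l,y_{l+1})+h(t_i,y_i,x)\ge d^j(x).
\]
On $\Omega_i$ define
\begin{multline*}
u_i(x)=\ep^{\frac d4-N_\alpha-\frac{id}2}\int e^{-\varphi_\theta(x)/\ep}\,c^1(y_1)\prod_{l<i}(D_\ep c^{l+1})(t_l,y_l,y_{l+1})\\
\times(D_\ep b^K)(t_i,y_i,x)\,\zeta\bigl(\varphi_\theta(x)+\tilde d^k(x)-S\bigr)\,d\theta .
\end{multline*}
On the support of the cutoff, every arc has excess less than $\delta$. So the integrand is defined, and $u_i$ is a superposition by Lemma \ref{kernel} and \eqref{mass}. By \eqref{mass}, any part of the integral with $\varphi_\theta(x)+d^k(x)>S+\delta/4$ is negligible. Elsewhere the cutoff equals $1$ on a uniform neighborhood.

First, $(H-\mu)u_i$ is negligible in $\Omega_i$. To see this, write $H-\mu=\mathcal P-\ep\partial_{t_i}$ under the integral. The $\mathcal P$-term is negligible by Lemma \ref{kernel}. The other term integrates to zero, since the integrand vanishes for small $t_i$ and tends to zero as $t_i\to\infty$.

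Second, $u_i-u_{i-1}$ is negligible in $\{\rho<f_i<3\rho\}$. For $i\ge2$, substitute $s=t_{i-1}+t_i$ in $u_i$ and integrate first over $(t_i,y_i)$. Put $\theta'=(y_1,t_1,\dots,y_{i-1},s)$. If $\varphi_{\theta'}(x)+d^k(x)\le S+\delta/4$, then Lemma \ref{huygens} shows that the inner integral is the integrand of $u_{i-1}$, with relative error $O(\ep^\infty)$ in the symbol. For the remaining $\theta'$ both contributions are negligible. The case $i=1$ is the same, without outer variables.

For $1\le i\le n-1$, let $g_i$ be a smooth function of $f_i$ which equals $0$ for $f_i\le3\rho/2$ and $1$ for $f_i\ge5\rho/2$. Put $g_0=1$, $g_n=0$ and
\[
u=\sum_{i=0}^{n-1}(g_i-g_{i+1})\,u_i .
\]
Near $G$ the slabs are disjoint and ordered, so $u$ is well defined near $\supp(1-g)$. There,
\[
(H-\mu)u=\sum_{i=0}^{n-1}(g_i-g_{i+1})(H-\mu)u_i+\sum_{i=1}^{n-1}[H,g_i](u_i-u_{i-1})
\]
is negligible. Moreover $u=u_0$ on $\supp W_j$, and $u=u_{n-1}$ near $\Sigma_n$.

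Apply Proposition \ref{flux} with $f=f_n$, insert \eqref{current} under the integral, and remove $\zeta$. The resulting power of $\ep$ is
\[
-d+1+\Bigl(\frac d4-N_\alpha-\frac{(n-1)d}2\Bigr)+\Bigl(\frac d4-N_\beta\Bigr)=1-\frac{nd}2-N_\alpha-N_\beta .
\]
The leading amplitude is $c_0^1\cdots c_0^{n-1}\,b_0^\beta\,\omega(y_n;\xi_n,-\nabla d^k)$. This proves \eqref{main2}. \qed

\section{Further results on the interaction}\label{sec5}

\begin{proof}[Proof of Corollary \ref{ground}]
For ground states $N_\alpha=N_\beta=0$, and all expansions are in integer powers of $\ep$. The amplitudes $b_0^\alpha,b_0^\beta$ remain positive under transport. By \eqref{section} and Lemma \ref{geo}(2), the factors $\omega$ are positive for small $\delta$. So $A_0\ge c$ and $A=(1+O(\ep))A_0$. It remains to bound the integral in \eqref{main2} from below.

Let $y_i^0\in\Sigma_i$ be the crossing points of the given geodesic. Between two consecutive sections it meets at most one well. If it meets none, let $t_i^0$ be the travel time, and restrict the integration to $|t_i-t_i^0|\le\sqrt\ep$.

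If it meets $x^m$, restrict the integration to $t_i\ge\lambda_m^{-1}|\log\ep|$. The incoming and outgoing orbits lie on the stable and unstable manifolds, so they approach $x^m$ at the rate $e^{-\lambda_m|r|}$. Follow each of them for time $(t-1)/2$, and join the ends by a segment in unit time. This gives
\[
h(t,y_i^0,y_{i+1}^0)\le d(y_i^0,y_{i+1}^0)+Ce^{-\lambda_mt}.
\]
Hence $\Psi\le C\ep$ at the points $y_i^0$ and at the times $t_i^0$ or $t_i$ just described. By \eqref{glaeser} and Taylor's formula, $\Psi\le C\ep$ persists on the whole region with $|y_i-y_i^0|\le\sqrt\ep$. The minimizers there follow the given orbit up to $x^m$, so Lemma \ref{kernel} gives $D_\ep\ge ce^{-t_i\Delta_m}$. The integral is therefore at least
\[
c\,\ep^{\frac{n(d-1)}2}\,\ep^{\frac{n-1-|\mathcal M|}2}\prod_{m\in\mathcal M}\Delta_m^{-1}\ep^{\Delta_m/\lambda_m}.
\]
This is bounded below by a power of $\ep$, and (1) and \eqref{lower} follow. Part (3) follows from \eqref{lower} and $e^{-\Psi/\ep}\le1$.

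Finally let $d=1$. The minimizer from $y_i$ to $y_{i+1}$ passes through a well $x^m$, so it has energy $\mathcal E>0$. Near $(x^m,0)$, its speed is $(2p_{\xi\xi}(x,0)(V_0+\mathcal E))^{1/2}(1+O(V_0+\mathcal E))$. Integration gives $t=\lambda_m^{-1}\log(1/\mathcal E)+O(1)$. Since $\partial_th=-\mathcal E$, we obtain $h-d(y_i,y_{i+1})\ge ce^{-\lambda_mt}$. Now use
\[
\int_\R\exp\bigl(-ce^{-\lambda_mt}/\ep-t\Delta_m\bigr)\,dt=\lambda_m^{-1}(\ep/c)^{\Delta_m/\lambda_m}\,\Gamma(\Delta_m/\lambda_m)\le C\Delta_m^{-1}\ep^{\Delta_m/\lambda_m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmex}]
Let $F\in C^\infty(\R^{d-1})$ be positive away from $0$, and suppose that
\begin{equation}\label{scale}
F(z)\le s^2F(y)\qquad\text{whenever }0\le s\le1\text{ and }|z_i|\le s|y_i|\text{ for all }i .
\end{equation}
Write $x=(x',x_d)$ and put
\[
\psi=x_d-\tfrac13x_d^3-x_d|x'|^2,\qquad E(\xi)=2\sum_i(\cosh\xi_i-1),\qquad V_0=E(\nabla\psi)+F(x')
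\]
in a large ball. Outside the ball, continue $V_0$ as a positive function which is even in $x_d$ and eventually constant. Then $p=E-V_0$, and Hypotheses \ref{hyp1} and \ref{hyp2} hold. The wells are $x^j=(0,-1)$ and $x^k=(0,1)$.

If the ball is large, curves of action at most $2$ starting at a well stay inside it. There $p(x,\nabla\psi)=-F$, so $\A(\gamma)\ge\int\nabla\psi\cdot\dot\gamma+\int F$. On the axis, equality holds along the orbit of $Y=\nabla E(\nabla\psi)$. Hence $S=4/3$, and $G$ is the segment between the wells.

The function $\phi=d^j-\psi-\frac23$ is nonnegative and smooth near $G\cap\{x_d\le0\}$. It satisfies $E(\nabla\psi+\nabla\phi)=E(\nabla\psi)+F$. Convexity and \eqref{glaeser} give
\begin{equation}\label{ode}
F-C\phi\le Y\cdot\nabla\phi\le F .
\end{equation}
Let $x(t)$ be the orbit of $Y$ through $(y,0)$, with $y$ small. Its equations are $\dot x_d=2\sinh(1-|x|^2)$ and $\dot x_i=-2\sinh(2x_dx_i)$ for $i<d$. So it tends to $x^j$ as $t\to-\infty$, and $|x_i(t)|\le\min(1,Ce^{ct})|y_i|$ for $t\le0$. Also $|x_i(t)|\ge c|y_i|$ for $-1\le t\le0$. Integrating \eqref{ode} along the orbit and using \eqref{scale}, we get $cF(cy)\le\phi(y,0)\le CF(y)$.

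By symmetry $\Phi(y,0)=2\phi(y,0)$. So \eqref{scale} gives $F(c'y)\le\Phi(y,0)\le F(C'y)$. By Proposition \ref{matrix} and Corollary \ref{ground}, the gap is comparable to $\ep^{1-d/2}e^{-S/\ep}\int e^{-F/\ep}dy$.

The following three functions satisfy \eqref{scale}:
\[
|y|^{2q},\qquad(y_1\cdots y_{d-1})^2+\sum_iy_i^{2d},\qquad|y|^2\exp\bigl(-e^{1/|y|^2}\bigr).
\]
For each of them the volume of $\{F<\ep\}$ is comparable to the corresponding $Z(\ep)$. In the second case this follows by rescaling $y$ by $\ep^{1/2d}$, since the subset of the unit cube where $|y_1\cdots y_{d-1}|<s$ has volume comparable to $s|\log s|^{d-2}$. Finally, $\int e^{-F/\ep}dy=\int_0^\infty e^{-s}\operatorname{vol}\{F<s\ep\}\,ds$ is then comparable to $Z(\ep)$.
\end{proof}

\appendix

\section{The action near the minimal geodesics}\label{appA}

The \emph{excess} of a curve $\gamma$ from $y$ to $x$ is $d^j(y)+\A(\gamma)+d^k(x)-S\ge0$. It does not increase when $\gamma$ is restricted to a subinterval. Fix $\tau>0$. We call $\gamma$ \emph{$\delta$-optimal} if it has excess less than $\delta$ and consists of one or two minimizers, each of duration at least $\tau$. Fix also an interval $[a,a']$ which contains exactly one of the levels $s_i$.

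Let $\psi_j$ be a weight from Lemma \ref{weights}, so that $S-d^k\le\psi_j\le d^j$. Put $X=p_\xi(x,\nabla\psi_j)$. This vector field is Lipschitz.

\begin{Lem}\label{geo}
\begin{enumerate}
\item $G$ is invariant under $X$, and the curves of zero excess are the integral curves of $X$ in $G$. Each nonconstant orbit in $G$ joins two wells, and $d^j$ increases strictly along it. Sections as in \eqref{section} exist.
\item On $\delta$-optimal curves, $\dist(\gamma,G)+|\dot\gamma-X(\gamma)|\to0$ uniformly as $\delta\to0$.
\item For each neighborhood $N$ of the wells there are $t_0$ and $\delta$ with the following property. If $\gamma:[0,t]\to\R^d$ is $\delta$-optimal, $d^j(\gamma(0))>a$ and $d^j(\gamma(t))<a'$, then $\gamma([t_0,t-t_0])\subset N$.
\end{enumerate}
\end{Lem}

In (3), if $N$ is small and $t>2t_0$, the curve stays near a single well of $G$, at the level $s_i\in[a,a']$. We say that it \emph{lingers} at this well.

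\begin{proof}
(1) A curve of zero excess from $y$ to $x$ lies in $G$, and
\[
\A(\gamma)\le\psi_j(x)-\psi_j(y)=\int\nabla\psi_j\cdot\dot\gamma\le\A(\gamma)+\int p(\gamma,\nabla\psi_j)\le\A(\gamma).
\]
Equality in Fenchel's inequality gives $\dot\gamma=X(\gamma)$. Conversely let $x\in G$. Since $\mathcal T_td^j=d^j$, there is a curve on $(-\infty,0]$ ending at $x$ along which $d^j$ grows by the action. Joined to the reversed curve for $d^k$, it gives a curve of zero excess on $\R$ through $x$.

On $G$ we have $\psi_j=d^j$ and $X\cdot\nabla\psi_j=L\ge V_0$. This gives the statement on orbits. For $s_{i-1}<s<s_i$, any smooth function that is $C^1$-close to $\psi_j-s$ satisfies \eqref{section}.

(2) Each point of $\gamma$ lies on a minimizing subarc of duration $\tau$ with excess less than $\delta$. These arcs form a relatively compact family in $C^1$. Their limits as $\delta\to0$ have zero excess.

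(3) Along $\gamma$ we have $a-\delta\le d^j\le a'+\delta$. If the claim failed, time translates of such curves would converge, by (2), to a complete nonconstant orbit in $G\cap\{a\le d^j\le a'\}$. By (1) this orbit would join two different levels in $[a,a']$, which is impossible.
\end{proof}

Put
\[
\U=\bigl\{(t,y,x):\ t>\tau,\ d^j(y)>a,\ d^j(x)<a',\ d^j(y)+h(t,y,x)+d^k(x)<S+\delta\bigr\}.
\]
The function $h$ is uniformly Lipschitz for $t\ge\tau/2$ and bounded $y,x$. So relaxing the four conditions slightly gives a uniform neighborhood of $\U$.

\begin{prop}\label{action}
For small $\delta$ the following holds.
\begin{enumerate}
\item For $(t,y,x)\in\U$ the minimizer $\gamma(r)=\gamma(r;t,y,x)$ is unique. All derivatives of $h$ and of $\gamma$ are bounded, uniformly for $0\le r\le t$.
\item Let $t',t''>\tau$ and $t=t'+t''$. If the broken minimizer from $y$ through $z$ to $x$, with durations $t'$ and $t''$, is $\delta$-optimal, and $(t,y,x)\in\U$, then
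\[
h(t',y,z)+h(t'',z,x)\ge h(t,y,x)+c\,|z-\gamma(t')|^2 .
\]
\item If $a'<s_1$, then $d^j$ is smooth on $\{d^j<a',\ \Phi<\delta\}$. The inequality in (2) holds with $d^j$ in place of $h(\cdot,y,\cdot)$, and with $\gamma$ the characteristic of $d^j$ arriving at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: coercivity.} Let $Q_\gamma\ge0$ be the second variation of $\A$ at a minimizer with data in $\U$. We claim that $Q_\gamma(Y)\ge c\|Y\|^2_{H^1}$ on $H^1_0(0,t)$ for small $\delta$.

The full Hessian of $L$ is positive definite at each point $(x^m,0)$, and $L_{vv}>0$ everywhere. By parts (2) and (3) of Lemma \ref{geo},
\[
Q_\gamma(Y)\ge c\|Y\|_{H^1}^2-C\|Y\|^2_{L^2([0,t_0]\cup[t-t_0,t])}.
\]
Suppose that $Q_{\gamma_\nu}(Y_\nu)\to0$, with $\|Y_\nu\|_{H^1}=1$ and $\delta_\nu\to0$. Then the $L^2$-norm of $Y_\nu$ does not tend to zero at one of the two ends, say on $[0,t_0]$. The other end is symmetric. Along a subsequence, $t_\nu\to t_\infty\le\infty$, the $\gamma_\nu$ converge locally in $C^1$ to an orbit $\gamma_\infty$ in $G$, and $Y_\nu$ converges weakly to some $Y\ne0$ in $H^1_0(0,t_\infty)$.

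The Cauchy--Schwarz inequality for the forms $Q_{\gamma_\nu}\ge0$ gives $Q_{\gamma_\infty}(Y,Y')=0$ for all $Y'\in C_0^\infty(0,t_\infty)$. Hence $Q_{\gamma_\infty}(Y)=0$. The orbit $\gamma_\infty$ is minimizing on all of $\R$, so $Q_{\gamma_\infty}\ge0$ on $H^1(\R)$. Therefore $Y$, extended by zero, solves the Jacobi equation on $\R$. It vanishes on $(-\infty,0]$, so $Y=0$. This contradiction proves the claim.

\emph{Step 2: uniqueness.} Let $\gamma$ be a minimizer, and let $\gamma'$ be a $\delta$-optimal curve with the same data. Both solve $\dot x=X(x)$ up to $o(1)$ as $\delta\to0$. By Gronwall's inequality they are close on $[0,t_0]$ and on $[t-t_0,t]$. In between they lie in the same component of the arbitrarily small set $N$. So $\|\gamma'-\gamma\|_{W^{1,\infty}}\to0$ uniformly. Taylor's formula and Step 1 give
\[
\A(\gamma')-\A(\gamma)\ge c\|\gamma'-\gamma\|^2_{H^1}\ge c'\|\gamma'-\gamma\|^2_\infty .
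\]
This proves uniqueness and (2).

\emph{Step 3: derivatives.} By uniqueness, minimizers depend continuously on their data. By Step 1 and the implicit function theorem, they depend smoothly on them. Differentiate the Euler--Lagrange equation. The function $Y_\kappa=\partial^\kappa_{y,x}\gamma$, $|\kappa|\ge1$, solves the Jacobi equation with bounded boundary values. The right side is a sum of products, with bounded coefficients, of at least two factors. Each factor is a lower-order $Y_{\kappa'}$ or a time derivative of one.

Step 1 and induction bound $Y_\kappa$ in $H^1(0,t)$, and the equation then bounds it in every $H^l(0,t)$, uniformly in $t$. The Sobolev inequality gives uniform pointwise bounds. The remaining bounds in (1) follow from
\[
\nabla_xh=\xi(t),\qquad\nabla_yh=-\xi(0),\qquad\partial_th=-p(x,\nabla_xh),\qquad\partial_t\gamma(r)=-\partial_x\gamma(r)\,\dot\gamma(t).
\]

For (3), take $a<0$ and $y=x^j$. As $t\to\infty$, $h(t,x^j,\cdot)\to d^j$ uniformly. By (1), the convergence holds with all derivatives on compact subsets. Hence the final momenta converge, and so do the minimizers, followed backwards from $x$. Now let $t'\to\infty$ in (2).
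\end{proof}

\section{Quoted results}\label{appB}

The first theorem collects results of Klein and Rosenberger. Part (1) is from \cite{KR1,KR3} and part (2) from \cite{KR2}. Part (3) is a local statement from \cite{KR3}; see also \cite[Theorem 1.7]{KR5}. Put $e_m=U(x^m,0)+\frac12\tr\Lambda_m$, and let $\lambda_{m,1},\dots,\lambda_{m,d}>0$ be the eigenvalues of $\Lambda_m$.

\begin{theo}\label{KR}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}.
\begin{enumerate}
\item Near $x^m$, the function $d^m$ is smooth and has a nondegenerate minimum. The graphs of $\pm\nabla d^m$ are the local unstable and stable manifolds of $(x^m,0)$ for the Hamiltonian flow of $p$.
\item Let $E_1\le E_2\le\dots$ list the numbers $e_m+\sum_i\kappa_i\lambda_{m,i}$, for all wells and all $\kappa\in\N^d$. For fixed $l$, the $l$-th eigenvalue of $H_\ep$ is $\ep E_l+o(\ep)$.
\item To each entry $E$ of this list belongs a real formal series $\ep(E+O(\ep^{1/2}))$ in powers of $\ep^{1/2}$, and a real function \eqref{quasi} supported near its well. This function solves the transport equations for that series near the well. The restrictions of these functions to the lattice are orthonormal modulo $O(\ep^\infty)$.
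\end{enumerate}
\end{theo}

By the spectral theorem, the eigenvalues of size $O(\ep)$ then agree with the formal eigenvalues modulo $O(\ep^\infty)$, with multiplicity. Distinct formal eigenvalues differ by at least a power of $\ep$. The same applies to $H_\ep$ with some wells filled, and only the remaining wells then contribute.

For the ground state, the transport operator $X_{d^m}\cdot\nabla+\frac12\dv X_{d^m}+U-e_m$ has a positive solution near $x^m$. Its range consists of the functions that vanish at $x^m$. Solving order by order gives $N_\alpha=0$, $b_0^m>0$, and only integer powers of $\ep$ in $b^m$ and $\mu_m$.

The next theorem is taken from \cite[Section 1]{Be}.

\begin{theo}\label{Bernard}
Let $p$ be a Tonelli Hamiltonian on a compact manifold, and put $\mathcal T_tu(x)=\min_y(u(y)+h(t,y,x))$. Then $\mathcal T_t$ preserves the Lipschitz subsolutions of $p(x,\nabla u)\le0$, and $\mathcal T_tu$ is semiconcave for $t>0$. If $u$ is semiconvex, then $\mathcal T_su\in C^{1,1}$ for all small $s>0$.
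\end{theo}

The last theorem is the classical consequence of Hironaka's resolution of singularities; see \cite[Chapter 7]{AGV}.

\begin{theo}\label{Laplace}
Let $\Phi\ge0$ be real analytic near a compact set $\mathcal K\subset\R^N$, $N\ge1$. There is an integer $n_0\ge1$ such that, for every smooth $A$ supported in $\mathcal K$,
\[
\int e^{-\Phi/\ep}A\,dy\sim\sum_{r\in\N/n_0}\ \sum_{l=0}^{N-1}c_{r,l}(A)\,\ep^r|\log\ep|^l .
\]
\end{theo}

\end{document}
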